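\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Quantile Approximation by Merging Neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karnin, Lang and Liberty showed that $O((1/\eps)\log\log(1/\delta))$ space suffices to estimate the rank of a query in a stream of $n$ items within $\eps n$, with failure probability $\delta$.
They also gave a matching lower bound for comparison based algorithms.
Each half of their result relies on a separate theorem about deterministic sketches.
We give short proofs of both halves from first principles.
Our sketch consists of two sorted lists of weighted items, and it saves space only by merging neighbors in a list.
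It has no levels, no restarts and no advance knowledge of $n$.
The lower bound comes from a single random construction on a binary tree.
It holds for all $\eps\le 1/20$ and $\delta\le 1/64$, whereas the earlier arguments need $\delta$ to be exponentially small in $1/\eps$.
\end{abstract}

\section{Introduction}

Let $x_1,\ldots,x_n$ be a stream of items from a totally ordered universe.
The rank $R(x)$ of a value $x$ counts the indices $i$ with $x_i\le x$.
A quantile sketch reads the stream once, without knowing $n$, and then supplies estimates $\tilde R(x)$.

\begin{definition}
A sketch solves the single quantile problem if, for every fixed stream and query $x$, it satisfies $|\tilde R(x)-R(x)|\le\eps n$ with probability at least $1-\delta$.
\end{definition}

\begin{definition}
A sketch solves the all quantiles problem if, for every fixed stream, $\sup_x|\tilde R(x)-R(x)|\le\eps n$ with probability at least $1-\delta$.
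\end{definition}

Space is measured in words, each holding an item or an $O(\log n)$ bit integer.
Space bounds hold for every outcome of the random choices.
In asymptotic notation, $\log\log(1/\delta)$ is taken to be at least $1$.

\subsection{Related Work}

Greenwald and Khanna \cite{GK} found a deterministic sketch, known as GK, of size $O((1/\eps)\log(\eps n))$.
It was simplified by Assadi et al.\ \cite{AJPS} and then by Gribelyuk et al.\ \cite{GSWY}.
With randomization, Agarwal et al.\ \cite{ACHPWY} and Felber and Ostrovsky \cite{FO} obtained bounds that do not depend on $n$.
Karnin, Lang and Liberty \cite{KLL} reached $O((1/\eps)\log\log(1/\delta))$.
Their sketch passes the stream through a sampler, then through a hierarchy of compactors whose capacities change over time, and finally into two staggered copies of GK.
The simplest proof of their upper bound that we know of is this construction with \cite{GSWY} in place of GK.

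\paragraph{Mergeability:}
The optimal sketch of \cite{KLL} is not known to be mergeable, and we make no such claim for ours.
That paper also gives a mergeable sketch of size $O((1/\eps)\log^2\log(1/\delta))$, which we do not revisit.
See \cite{DV} for recent work on mergeable sketches.

\paragraph{Model:}
We work in the comparison model.
An algorithm keeps some stream items together with auxiliary memory.
It learns about an arriving item, or about the query, only by comparing it with stored items, and it cannot recover an item it has discarded.
Our lower bound counts stored items and leaves the auxiliary memory unrestricted.
Outside this model, smaller sketches exist for bounded universes \cite{GSW}.

\paragraph{Lower bounds:}
For deterministic algorithms, Hung and Ting \cite{HT} proved a bound of $\Omega((1/\eps)\log(1/\eps))$.
Cormode and Vesel\'y \cite{CV} raised it to $\Omega((1/\eps)\log(\eps n))$ through an inductive inequality between space and rank uncertainty.
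The randomized bound in \cite{KLL,CV} is deduced from these by taking $\delta<1/n!$ and fixing the random bits.
The hard streams are longer than $1/\eps$, so this reduction applies only when $\delta$ is exponentially small in $1/\eps$.

\subsection{Main Contribution}

Our sketch has a \emph{buffer} for light items and an \emph{archive} for heavy ones.

When the buffer overflows, it merges one pair of neighbors without bias.
Merging weights $a$ and $b$ has variance $ab$ for a query that separates them, and it raises the sum of squared weights by $2ab$.
We select the pair with probability proportional to $1/(ab)$.
All $k$ pairs then make the same expected contribution to the sum of squares, and a query separates at most one of them.
The variance of any query is therefore a $1/(2k)$ fraction, at most, of the expected growth of that sum.
The sum stays small because heavy items leave the buffer.
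This one observation replaces the sampler and the compactors.

In the archive, an item absorbs a younger neighbor whenever their joint weight is small compared with its age.
A harmonic sum bounds the size of the archive.
Only heavy items enter, which truncates the sum and turns $\log(\eps n)$ into $\log\log(1/\delta)$ with no restarts.

For the lower bound we count right turns in a binary tree.
This replaces both the inequality of \cite{CV} and the reduction to deterministic algorithms.
Table~\ref{tab} compares the two routes.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{6.3cm}|p{6.0cm}|}\hline
 & Previous route & This paper\\ \hline
Light items & sampler and compactor hierarchy \cite{KLL} & one list, Lemma~\ref{lem:buffer}\\ \hline
Heavy items & two staggered copies of \cite{GK} or \cite{GSWY} & one list, Lemmas~\ref{lem:error} and~\ref{lem:size}\\ \hline
Lower bound & \cite{HT} or \cite{CV}, for $\delta<1/n!$ & Lemmas~\ref{lem:same} and~\ref{lem:many}, for $\delta\le1/64$\\ \hline
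\end{tabular}
\caption{Ingredients of the two proofs. The right column uses no outside result beyond Markov's inequality.}
\label{tab}
\end{table}

Several ideas here are borrowed.
Following a randomized sketch by a deterministic one is the plan of \cite{FO,KLL}.
Unbiased merging of two weighted items is standard \cite{CCD,Ting,KLL}.
The archive should be regarded as a stripped down, weighted variant of \cite{GSWY}, to which we credit merging into an older neighbor on either side and the harmonic style of analysis.
Testing weight against age also goes back to lossy counting \cite{MM}.
From \cite{CV} we take the recursion that nests the second half of a stream inside the first and produces two indistinguishable inputs.
We have not found the $1/(ab)$ rule, the right turn count, or a lower bound for the whole range of $\delta$ in earlier work.

\section{Algorithm and Analysis}\label{sec:alg}

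Break ties between equal items by their positions in the stream.
A \emph{prefix} is a set $J$ of stream items that is closed downward in the resulting order.
The items with $x_i\le x$ form a prefix of size $R(x)$, so it is enough to estimate $|J|$.

A \emph{cell} is an item with a positive integer weight.
For a collection $C$ of cells, $C(J)$ is the total weight of those whose items lie in $J$.
The sketch keeps two lists of cells sorted by item, the buffer $B$ and the archive $A$, both initially empty.
A counter $u$ holds the total weight in $A$, and each cell in $A$ also carries a \emph{stamp}.
When a cell \emph{absorbs} a neighbor in its list, it gains the neighbor's weight and the neighbor is deleted.

Fix integers $k,L\ge2$. An arriving item is processed as follows.
\begin{enumerate}
\item Insert it into $B$ with weight $1$.
\item If $B$ has $k+1$ cells, choose one of its $k$ adjacent pairs, giving a pair with weights $a,b$ probability proportional to $1/(ab)$.
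The cell of weight $a$ absorbs the other with probability $a/(a+b)$, and is absorbed by it otherwise.
\item While some cell of $B$ has weight at least $u/(kL)$, move it to $A$, stamp it with the current value of $u$, and then add its weight to $u$.
\item While some adjacent pair in $A$ has total weight at most $(u-s)/k$, where $s$ is the smaller of its two stamps, let the cell stamped $s$ absorb the other.
\end{enumerate}
The estimate of $|J|$ is $A(J)+B(J)$.
Step 2 can be carried out exactly with $O(1)$ extra words: draw uniform pairs, accepting each with probability $1/(ab)$, until one is accepted.

For the analysis, let $M$ be the collection of all cells moved in Step 3, with the weights they had when moved.
The final error splits as
\begin{equation}\label{eq:split}
A(J)+B(J)-|J|=\bigl(M(J)+B(J)-|J|\bigr)+\bigl(A(J)-M(J)\bigr).
\end{equation}
The first term is caused by Step 2 and the second by Step 4. We begin with the first.

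\begin{lemma}\label{lem:buffer}
For a fixed prefix $J$, at the end of the stream $\Pr\bigl[\,|M(J)+B(J)-|J||>3n/k\,\bigr]\le2e^{-L}$.
\end{lemma}

\begin{proof}
Put $\theta=n/(kL)$, an upper bound on the threshold in Step 3.
If $\theta\le1$, every item is moved as soon as it arrives, and $M(J)+B(J)=|J|$.
So assume $\theta>1$.
Then all cells present at the start of Step 2 in $B$ weigh at most $\theta$, and no cell of $M\cup B$ ever weighs more than $2\theta$.

At any moment, let $D$ be $M(J)+B(J)$ minus the number of items of $J$ inserted so far.
Let $Q$ be the sum of the squared weights in $M\cup B$, so that $Q\le2\theta n$.
Fix $\sigma\in\{-1,1\}$ and consider
\[
Z=\exp\left(\frac{\sigma D}{\theta}-\frac{Q}{k\theta^2}\right),
\]
which is initially $1$.
Step 1 decreases $Z$, and Steps 3 and 4 do not change it.

Now condition on the history before a merge in Step 2.
If pair $i$ has weights $a,b$, write $z_i=ab/\theta^2\le1$.
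This pair is chosen with probability $V/z_i$, where $V$ is a normalizing constant.
Merging it adds $2ab$ to $Q$, which multiplies $Z$ by $e^{-2z_i/k}\le1-z_i/k$, because $2z_i/k\le1$.

The merge changes $D$ only if exactly one item of the pair is in $J$, and at most one pair is of this kind.
For that pair, with $a$ the weight inside $J$, the change is $+b$ with probability $a/(a+b)$ and $-a$ otherwise.
The change $\xi$ in $\sigma D/\theta$ thus has $|\xi|\le1$, $\E\xi=0$ and $\E\xi^2=z_i$.
Hence $\E e^\xi\le\E[1+\xi+\xi^2]=1+z_i$.
Averaging over the pairs, the expected factor by which $Z$ changes is at most
\[
1+V-\sum_{i=1}^{k}\frac{V}{z_i}\cdot\frac{z_i}{k}=1,
\]
where the term $+V=(V/z_i)\,z_i$ accounts for the one pair that can change $D$.

It follows that $\E Z\le1$ at the end of the stream.
Since $Q/(k\theta^2)\le2L$, we get $\E e^{\sigma D/\theta}\le e^{2L}$.
By Markov's inequality, $\sigma D$ exceeds $3L\theta=3n/k$ with probability at most $e^{-L}$.
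Add the bounds for the two signs.
\end{proof}

\section{Archiving the Heavy Items}

The two lemmas of this section hold for every outcome of the random choices.

\begin{lemma}\label{lem:error}
At all times, every prefix $J$ satisfies $|A(J)-M(J)|\le u/k$.
\end{lemma}

\begin{proof}
Write $F(J)=A(J)-M(J)$, which changes only in Step 4.
We prove $F(J)\le u/k$ by induction on time.
If $A(J)=0$ this is clear.
Otherwise let $p$ be the last cell of $A$ whose item is in $J$, let $s$ be its stamp, and let $J_p$ be the prefix ending at its item.
Then $A(J)=A(J_p)$ and $M(J)\ge M(J_p)$, so $F(J)\le F(J_p)$.

Just before $p$ entered $A$ the counter equaled $s$, so $F(J_p)\le s/k$ held then by induction.
Since that time $p$ has been in the list, so weight has crossed the boundary of $J_p$ only when $p$ absorbed its right neighbor.
The test in Step 4, applied to the latest absorption by $p$, shows that $p$ has absorbed at most $(u-s)/k$ in total since entering $A$.
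Therefore $F(J_p)\le s/k+(u-s)/k=u/k$.

Finally, $A$ and $M$ have the same total weight, so $-F(J)$ is the value of $F$ on the complement of $J$.
The same argument in the reversed order bounds it by $u/k$.
\end{proof}

\subsection{Bounding the Space}

\begin{lemma}\label{lem:size}
After every update, $A$ has at most $1+8k\ln L$ cells.
\end{lemma}

\begin{proof}
Number the units of weight in $A$ as $0,\ldots,u-1$ in order of entry.
A cell absorbs only cells with larger stamps, so every unit in a cell stamped $s$ has number at least $s$.
Give unit $j$ the charge $f(j)=1/(u-j+j/L)$.
As $f$ is increasing, the total charge is at most
\[
\int_0^u f(y)\,dy=\frac{\ln L}{1-1/L}\le2\ln L.
\]
Consider an adjacent pair with total weight $W$ and smaller stamp $s$.
Step 4 has stopped, so $kW>u-s$.
The cell stamped $s$ passed the test in Step 3, so $kW\ge s/L$.
Adding these gives $2kW>1/f(s)$, and so the pair carries charge at least $Wf(s)>1/(2k)$.
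Each cell belongs to at most two pairs.
The number of pairs is therefore at most $2k\cdot2\cdot2\ln L$.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $\eps,\delta\in(0,1)$, a comparison based sketch solves the single quantile problem in space $O((1/\eps)\log\log(1/\delta))$.
\end{theorem}

\begin{proof}
Take $k=\lceil4/\eps\rceil$ and $L=1+\lceil\ln(2/\delta)\rceil$.
By \eqref{eq:split} and Lemmas~\ref{lem:buffer} and~\ref{lem:error}, the error on a fixed prefix is at most $4n/k\le\eps n$ with probability at least $1-\delta$.
By Lemma~\ref{lem:size}, there are at most $k+1+8k\ln L$ cells between updates, and at most one more during an update.
A cell stores an item, its stream position, a weight and possibly a stamp.
\end{proof}

\begin{corollary}
The all quantiles problem can be solved in space $O((1/\eps)\log\log(1/(\eps\delta)))$.
\end{corollary}

\begin{proof}
Run the sketch with parameters $\eps/2$ and $\eps\delta/2$.
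At most $2/\eps$ nonempty prefixes have size divisible by $\lceil\eps n/2\rceil$.
With probability at least $1-\delta$, all of them are estimated within $\eps n/2$.
The empty and full prefixes are estimated exactly.
Every other prefix lies between two of these whose sizes are within $\eps n/2$ of its own, and the estimate is monotone in the prefix.
\end{proof}

\section{Tightness of the Bound}

Let $m,H\ge1$ be integers and $n=4m2^H$.
We construct a random pair of inputs $\pi,\rho$, each made of $n$ distinct items and a query $x$.
Items are identified by their stream positions, and an input is specified by an order on the items and $x$.
The distribution does not depend on the algorithm.

Take a complete binary tree of height $H$ and assign the stream positions to its leaves from left to right, $4m$ to each.
A node $v$ of height $h$ owns the $4m2^h$ items in its subtree.
The \emph{end} of $v$ is the moment just after its last item has been processed.
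Working upward, we give each node an order on its items, a \emph{cut} in that order, and a set $U_v$ of items above the cut.

At a leaf, the items are increasing, the cut is above all of them, and $U_v$ is empty.
At a node $v$ of height $h\ge1$, with left child $a$ and right child $b$, insert the items of $b$ as one contiguous block at the cut of $a$.
Divide the resulting order into $4m$ \emph{groups} of $2^h$ consecutive items.
Then, independently of all other nodes, $v$ does one of the following, each with probability $1/2$.
\begin{itemize}
\item It \emph{passes}: its cut is the cut of $b$, and $U_v=U_a\cup U_b$.
\item It \emph{jumps}: $U_v$ is a uniformly random group, and its cut is immediately below that group.
\end{itemize}
The input $\pi$ is the order at the root, with $x$ placed at the cut of the root.
Write $U$ for the set at the root.
The input $\rho$ is obtained by moving $U$ to just below $x$, keeping its internal order.
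The ranks of $x$ in $\pi$ and $\rho$ differ by $|U|$.

In the next two lemmas we fix a deterministic comparison based algorithm and run it on $\pi$.

\begin{lemma}\label{lem:same}
Suppose that, for every jumping node $v$, all of $U_v$ is discarded by the end of $v$.
Then the algorithm gives the same answer on $\pi$ and $\rho$.
\end{lemma}

\begin{proof}
The hypothesis implies that, for every node $v$, all of $U_v$ is discarded by the end of $v$.
We claim that if $z\in U_v$, and an item $y\notin U_v$ of $v$ lies between the cut of $v$ and $z$, then $z$ is discarded before $y$ arrives.

At a leaf or a jumping node there is no such pair.
Let $v$ pass, with children $a$ and $b$.
If $z\in U_b$, then $y$ belongs to $b$, and induction applies to $b$.
If $z\in U_a$ and $y$ belongs to $a$, then $y$ lies between the cut of $a$ and $z$, and induction applies to $a$.
If $z\in U_a$ and $y$ belongs to $b$, then $y$ arrives after the end of $a$.
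This proves the claim.

The inputs $\pi$ and $\rho$ disagree only on pairs $(z,y)$ with $z\in U$, $y\notin U$ and $x\le y<z$ in $\pi$, where $y$ may be the query.
In each such pair, $z$ is discarded before $y$ arrives.
The run on $\pi$ therefore never compares such a pair, and the run on $\rho$ is identical to it.
\end{proof}

Call an internal node $v$ \emph{sparse} if, at the end of $v$, at least $m$ of its groups contain no stored item.
Call the choice at $v$ \emph{good} if $v$ is sparse and jumps to one of those groups, or if $v$ is not sparse and passes.

Reveal the choices in post-order.
Two items in different leaves are ordered by the choices within the left subtree of their lowest common ancestor, and that subtree ends before the later item arrives.
The choices revealed before $v$ thus determine the groups of $v$ and the entire run up to the end of $v$.
Given these choices, the choice at $v$ is good with probability at least $\frac12\cdot\frac14$.
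There are $2^H-1$ internal nodes, so
\begin{equation}\label{eq:good}
\Pr[\text{all choices are good}]\ge8^{\,1-2^H}.
\end{equation}

\begin{lemma}\label{lem:many}
If the algorithm always stores fewer than $mH/2$ items and all choices are good, then $|U|\ge2^{H-1}$.
\end{lemma}

\begin{proof}
The set $U$ is the disjoint union of the sets $U_v$ over the jumping nodes with no jumping node above them.
Such a node of height $h$ contributes $2^h$ items.
So $|U|$ equals the number of leaves that have a jumping ancestor.

Let $\ell$ be a leaf with no jumping ancestor, and let $v$ be a node at which the path from the root to $\ell$ turns right.
Since $v$ is not sparse, at least $3m+1$ of its groups contain a stored item at the end of $v$.
The right child of $v$ occupies a contiguous half of the order, so it meets at most $2m+1$ groups.
Hence at least $m$ items of the left child are stored at the end of $v$.
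These items arrived before $\ell$, so they were also stored at the end of $\ell$.

Different right turns have disjoint left children, so the path to $\ell$ has fewer than $H/2$ right turns.
By left-right symmetry, at most half of the $2^H$ leaves have this property.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $0<\eps\le1/20$ and $0<\delta\le1/64$.
Every randomized comparison based algorithm for the single quantile problem must, in the worst case, store at least
\[
\frac12\left\lfloor\frac1{20\eps}\right\rfloor\Bigl\lfloor\log_2\log_8(1/\delta)\Bigr\rfloor=\Omega\bigl((1/\eps)\log\log(1/\delta)\bigr)
\]
items.
\end{theorem}

\begin{proof}
Take $m=\lfloor1/(20\eps)\rfloor$ and $H=\lfloor\log_2\log_8(1/\delta)\rfloor$, so that $\delta\le8^{-2^H}$.
Suppose the algorithm always stores fewer than $mH/2$ items, and fix its random bits.
If all choices are good, Lemma~\ref{lem:same} shows that it answers $\pi$ and $\rho$ alike.
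By Lemma~\ref{lem:many}, the true ranks differ by at least $2^{H-1}=n/(8m)>2\eps n$, so one of the two answers is wrong.
By \eqref{eq:good}, this happens with probability at least $8\delta$ over the construction, whatever the random bits are.
Yet for each fixed pair $\pi,\rho$, the probability over the random bits of an error on either input is at most $2\delta$.
Averaging over both sources of randomness gives $8\delta\le2\delta$, a contradiction.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the space complexity of the single quantile problem in the comparison model, with $\eps$ and $\delta$ varying independently.
The same proofs recover the deterministic bound $\Theta((1/\eps)\log(\eps n))$ of \cite{GK,CV} for rank queries.
For $L=\max\{2,\lceil n/k\rceil\}$ the sketch makes no random choice, and for an algorithm that never errs the lower bound argument works for every $H$.
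We have not optimized the update time.
For the all quantiles problem with constant $\delta$, our bounds leave the same $\log\log(1/\eps)$ gap as those of \cite{KLL}.

\end{document}
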